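\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath}

\begin{document}

\title{A sub-second route to Bose-Einstein condensates of metastable Helium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We design a cooling cycle that brings metastable Helium-4 to Bose-Einstein condensation in less than one second. A laser-cooled cloud is compressed in 30~ms in a bare magnetic quadrupole, evaporated at 1000~G/cm, and moved as a whole into an optical trap. We analyze the cycle in a kinetic model that includes Majorana spin flips, inelastic collisions, photon scattering and the recapture of evaporating atoms. The model gives a condensate of $1.0\times10^6$ atoms after 0.90~s, of which 0.5~s is spent loading the magneto-optical trap. The fastest experiment we know of needs 3.3~s for the same atom number. Our result is a prediction and has not been tested experimentally.
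\end{abstract}

\maketitle

A correlation function is built from coincidences, and coincidences of high order are rare. The precision of such a measurement is therefore set by the number of times the sample can be prepared. With a quantum gas, which is destroyed at every shot, a single data set may take $10^4$ to $10^5$ runs \cite{Abbas2021}.

Metastable Helium (He$^*$) is well suited to this work because its atoms can be counted one by one \cite{Schellekens2005,Vassen2012,Dall2013}, and much effort has gone into condensing it quickly. Bouton \emph{et al.} obtained $5\times10^5$ condensed atoms in 6~s by combining a quadrupole magnetic trap (QMT) with an optical dipole trap (ODT) \cite{Bouton2015}. Flores \emph{et al.} simplified this scheme \cite{Flores2015}. Abbas \emph{et al.} then reached about $10^6$ atoms in 3.3~s using Doppler cooling inside a biased magnetic trap \cite{Abbas2021}. To our knowledge this is still the record.

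Erbium and Rubidium have been condensed in under a second \cite{Phelps2020,Vendeiro2022,Hetzel2024}, but those methods load an optical trap directly from a dense laser-cooled cloud, which Penning ionization prevents in He$^*$. The alternative is to compress the spin-polarized gas much harder. This raises the rates of spin flips and inelastic collisions. It also makes the cloud so thick that evaporating atoms collide on their way out \cite{Ma2003,Comparat2006}. A design for a fast cycle has to account for all three effects.

Here we work out such a cycle, starting from the laser-cooling performance measured in Ref.~\cite{Bouton2015}. We extend the usual kinetic model of evaporation to clouds of finite opacity, and derive from it bounds on the duration and atom loss of a ramp. The outcome is given in Table~\ref{tab:summary}: $1.0\times10^6$ condensed atoms in 0.90~s. All numbers follow from the formulas below without simulation. They hold within the model, whose limits we discuss at the end.

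\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Step & Duration [ms] & $N$ & $T$ [$\mu$K] & $z$\\
\hline
Magneto-optical trap loading & 500 & & & \\
Molasses and QMT loading & 35 & $3.2\times10^8$ & 38 & $7.3\times10^{-5}$\\
Compression to 1000 G/cm & 30 & $2.8\times10^8$ & 1240 & $6.1\times10^{-5}$\\
Radio-frequency evaporation & 106 & $4.9\times10^7$ & 327 & $4.3\times10^{-3}$\\
Transfer to the ODT & 5 & $4.3\times10^7$ & 577 & $1.2\times10^{-3}$\\
Evaporation to the transition & 164 & $5.1\times10^6$ & 4.1 & 1\\
Condensate growth & 55 & $2.0\times10^6$ ($N_0=1.10\times10^6$) & 2.4 & 1\\
Removal of the thermal cloud & 5 & $N_0=1.04\times10^6$ & & \\
\hline
Total & 900 & & & \\
\end{tabular}
\end{ruledtabular}
\caption{Calculated state of the gas at the end of each step: atom number $N$, condensate number $N_0$, temperature $T$ and fugacity $z$. The first two lines are scaled from Ref.~\cite{Bouton2015}. The transfer line is an allowance, explained in the text.}
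\label{tab:summary}
\end{table*}

\emph{Laser cooling and compression.} In Ref.~\cite{Bouton2015} the magneto-optical trap (MOT) is loaded for 1~s. After further laser cooling and optical pumping, for which we count 35~ms, the QMT holds $6.4\times10^8$ atoms at 38~$\mu$K with an axial gradient $B'=4.5$~G/cm. We halve the loading time. Since a loading curve is concave, at least half of the atoms remain. We assume that their density and temperature are unchanged, as expected for a density-limited MOT \cite{Walker1990}. The matching gradient is then $2^{1/3}\times4.5=5.67$~G/cm. We return to this assumption below.

The potential is $U=\mu B'[r_3^2+(r_1^2+r_2^2)/4]^{1/2}$, with $\mu/k_B=134.3$~$\mu$K/G. In terms of $\ell=k_BT/\mu B'$, a thermal cloud has an effective volume $32\pi\ell^3$ and a mean square radius $36\ell^2$. It can be compressed rapidly by means of a known scaling transformation \cite{Berry1984,Guery2014}. Let $B'(t)=B'(0)/b^3$, where $b$ falls linearly in time from 1, and set
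\begin{equation}
\mathbf r'=\mathbf r/b,\quad \mathbf p'=b\,\mathbf p-m\dot b\,\mathbf r,\quad dt'=dt/b^2 .
\end{equation}
In these variables the atoms move in the static initial trap. The total energy in the new frame is also conserved by elastic collisions, because colliding atoms share the same $\mathbf r$. Starting the ramp adds $m\dot b^2\langle r^2\rangle/2=18m\dot b^2\ell^2$ per atom to the thermal energy $9k_BT/2$. For a cloud with no net flow in the new frame, stopping the ramp adds a relative amount that is $b^2$ times smaller. Hence
\begin{equation}
T_f\simeq\frac{T_i}{b^2}\left[1+4(1+b^2)\frac{m\dot b^2\ell_i^2}{k_BT_i}\right].
\label{eq:compress}
\end{equation}
Reaching 1000~G/cm ($b=0.178$) in 30~ms gives 1207~$\mu$K, only 1\% above the adiabatic value. We use 1240~$\mu$K to leave room for gravity and residual oscillations.

\emph{Evaporation of a collisionally thick cloud.} We adopt the truncated equilibrium model \cite{Luiten1996,Berg1997,Yamashita1999}. Energies $\epsilon$ are in units of $k_BT$, the trap depth is $\eta$, and states with $\epsilon<\eta$ have the ideal-gas occupation $(z^{-1}e^{\epsilon}-1)^{-1}$. We write $\bar\epsilon$ for the mean energy per atom, and
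\begin{equation}
y=\eta-\bar\epsilon,\quad n=z/\lambda^3,\quad \Gamma_c=n\sigma\bar v .
\end{equation}
Here $\lambda=0.8726\,(T/\mu\mathrm K)^{-1/2}$~$\mu$m is the thermal wavelength and $\bar v=(8k_BT/\pi m)^{1/2}$. The cross section of He$^*$ falls at millikelvin temperatures \cite{Tol2004}. We use the zero-range form at a typical energy of evaporating collisions, $(\eta+2)k_BT/2$:
\begin{equation}
\sigma=\frac{8\pi a^2}{1+(\eta+2)T/2T_a},
\end{equation}
with $a=7.512$~nm \cite{Moal2006} and $T_a=\hbar^2/ma^2k_B=2148$~$\mu$K.

According to Ref.~\cite{Luiten1996}, collisions feed the shell of energy $\eta+w$ at a rate $\Gamma_ce^{-\eta-w}Y$ per atom and per unit $w$. Here $Y=\langle(\eta-\epsilon-w)_+\rangle$, and $(\cdot)_+$ denotes the positive part. We make two simplifications that both reduce this rate. We omit Bose enhancement factors, and we replace $Y$ by its lower bound $(y-w)_+$.

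The usual model lets every such atom escape at once. We let escape compete with recapture, as in Lindemann's theory of unimolecular reactions \cite{Lindemann1922}. Suppose the shell is uniformly filled to a fraction $\phi$ of its equilibrium population, and neglect transfer between shells above the barrier. By detailed balance the net collisional input is $\Gamma_ce^{-\eta-w}Y(1-\phi)$. Atoms leave through the surface $U=\eta k_BT$, of area $A$, where their kinetic energy is $w$. The effusion rate per trapped atom is $\phi\,wn\bar vAe^{-\eta-w}/4N$. Equating the two rates gives the flux
\begin{equation}
j(w)=\Gamma_c\,e^{-\eta-w}\frac{wY}{w+\theta Y},\qquad \theta=\frac{4N\sigma}{A}.
\label{eq:flux}
\end{equation}
This reduces to the thin-cloud result for $\theta\to0$ and to effusion for $\theta\to\infty$.

Define $I_k$ by $\int w^kj\,dw=\Gamma_ce^{-\eta}I_k$. With $\Theta=\theta y/(1-\theta)$ and $E_1$ the exponential integral,
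\begin{align}
I_0&=\frac{y-1+e^{-y}-\Theta F}{1-\theta},\nonumber\\
I_1&=\frac{y-2+(y+2)e^{-y}}{1-\theta}-\Theta I_0,\label{eq:I}\\
F&=(y+\Theta)e^{\Theta}[E_1(\Theta)-E_1(\Theta+y)]-1+e^{-y}.\nonumber
\end{align}
The evaporation rate is $\Gamma_{\rm ev}=\Gamma_ce^{-\eta}I_0$, and an escaping atom has mean energy $\eta+\kappa$ with $\kappa=I_1/I_0$. The cooling rate is
\begin{equation}
W=(y+\kappa)\Gamma_{\rm ev}=\Gamma_ce^{-\eta}I,\qquad I=yI_0+I_1 .
\end{equation}
We use three properties of Eq.~(\ref{eq:flux}). First, $j$ increases with $y$, and so does $I$. Second, $\partial_w\ln j$ increases with both $y$ and $\theta$, and so does $\kappa$. Third, $1/I$ is proportional to a weighted harmonic mean of the affine functions $1+\theta Y/w$. It is therefore concave in $\theta$ and lies below its tangents.

Now consider a ramp at constant $\eta$ in a trap whose density of states is proportional to $\epsilon^{d-1}$. Let $\zeta$ be the one-particle partition function of the untruncated trap, and $P$ the regularized lower incomplete gamma function. Then $N=\zeta G$, with
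\begin{equation}
G=\sum_{k\ge1}\frac{z^kP(d,k\eta)}{k^d},\quad
\bar\epsilon=\frac dG\sum_{k\ge1}\frac{z^kP(d+1,k\eta)}{k^{d+1}} .
\label{eq:thermo}
\end{equation}
The quantity $\bar\epsilon\,\zeta^{1/d}$ is the mean energy in units of the level scale of the trap, so adiabatic compression leaves it unchanged. We measure progress by a variable $x$ defined through $\bar\epsilon^{\,d}\zeta\propto e^{-x}$. The energy and number balances read
\begin{equation}
\frac{\bar\epsilon}{d}\,\dot x=W-H+yS,\qquad
-\frac{\dot N}{N}=\Gamma_{\rm ev}+S+\Gamma_L .
\label{eq:balance}
\end{equation}
Here $\Gamma_L$ is the total rate of unwanted losses and $H$ is the heating rate. A loss channel of rate $\Gamma_i$ that removes atoms of mean energy $e_i$ contributes $(\bar\epsilon-e_i)\Gamma_i$ to $H$.

The term $S$ describes atoms spilled by the descending barrier. Without recapture, a Boltzmann gas has $S=q\dot x$ with $q=1-\bar\epsilon_0/d$, where the subscript 0 on $\bar\epsilon$ denotes the limit $z\to0$. Recapture and Bose statistics both reduce $S$ along our ramps, so we allow any value $0\le S\le q\dot x$. We can write $\Gamma_{\rm ev}+\Gamma_L=\xi(W-H)$, with
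\begin{equation}
\xi=\frac{(y+\kappa)^{-1}+\Gamma_L/W}{1-H/W}.
\end{equation}
Eliminating $W-H$ with Eq.~(\ref{eq:balance}) gives $-\dot N/N=\xi\bar\epsilon\dot x/d+S(1-y\xi)$. For $W>H$ it follows that
\begin{align}
\alpha\equiv-\frac{d\ln N}{dx}&\le\frac{\bar\epsilon}{d}\,\xi+q\,(1-y\xi)_+ ,\label{eq:alpha}\\
\frac{dt}{dx}&\le\frac{\bar\epsilon/d}{W-H}.\label{eq:time}
\end{align}

In our traps $qy<\bar\epsilon/d$, so the first bound increases with $\xi$. Both bounds therefore survive if we underestimate $W$ and $\kappa$ or overestimate $\Gamma_L$ and $H$. They also survive if we use the Boltzmann values of $\bar\epsilon$ and $y$, since Bose statistics lowers $\bar\epsilon$. Finally, discarding atoms regardless of their energy does not change $x$. We may thus prescribe any curve $N(x)$ that falls at least as fast as Eq.~(\ref{eq:alpha}), and evaluate all rates on that curve.

For the losses we take a vacuum lifetime of 50~s \cite{Bouton2015} and the thermal-gas rate constants $L_2=3\times10^{-14}$~cm$^3$/s \cite{Sirjean2002} and $L_3=6.5\times10^{-27}$~cm$^6$/s \cite{Borbely2012}. In these three channels we set $e_i=0$, as if each lost atom left all its energy in the cloud. Sudden reductions of $\eta$ are treated as complete and instantaneous cuts.

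\emph{Radio-frequency evaporation in the QMT.} The spin-flip cross section of a spin-1 atom at a field zero was calculated in Ref.~\cite{Alarcon2019}. Summed over final states and averaged over directions, it is $6\hbar v/\mu B'$ in our notation. Averaging over the velocities at the trap center gives the Majorana rate
\begin{equation}
\Gamma_M=\chi\,\frac{\hbar}{m\ell^2}\,\frac{P(5/2,\eta)}{P(9/2,\eta)},\qquad \chi=\frac{9}{16\pi}=0.179 .
\end{equation}
This agrees with the value $\chi=0.17(2)$ that Ref.~\cite{Bouton2015} fitted using the heating law of Ref.~\cite{Dubessy2012}. The lost atoms have mean energy $e_M=\frac52P(7/2,\eta)/P(5/2,\eta)$. One third of them end in $m_J=-1$ and may destroy a second atom by Penning ionization, so we multiply $\Gamma_M$ by $4/3$.

A strong gradient is favorable despite these flips. At fixed entropy $\Gamma_M\propto B'^{2/3}$, whereas $n\bar v\propto B'^{4/3}$.

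We hold $B'=1000$~G/cm and $\eta=7$. With $d=9/2$ and $z<0.005$, the gas is classical and
\[
P(9/2,7)=0.8777,\quad \bar\epsilon=3.933,\quad y=3.067,
\]
with $q=0.126$ and $e_M=2.41$. The initial cut leaves $2.8\times10^8$ atoms, with $\ell=92.3$~$\mu$m, $n=4.04\times10^{12}$~cm$^{-3}$ and $\Gamma_c=4.07\times10^3$~s$^{-1}$. The escape surface is a spheroid of area $34.69\,\eta^2\ell^2$, so $\theta=0.2076\,\Gamma_c\ell/\bar v$. The opacity starts at 0.030 and grows, which ensures $\kappa\ge0.72$. The tangent at $\theta=0.08$, where $I=5.14$, gives $1/I\le0.147+0.60\,\theta$.

The temperature is $T=1240\,e^{-2x/9}$~$\mu$K. We prescribe $\alpha=0.28$ for $0\le x\le3$ and $\alpha=0.30$ for $3\le x\le6$, so that $N/N(0)$ lies between $e^{-0.29x}$ and $e^{-0.28x}$. The lower curve bounds the cooling rate:
\begin{equation}
\frac1W\le\left(11.0\,e^{-0.265x}+28.6\,e^{-0.487x}+4.93\,e^{-x/9}\right)\mathrm{ms}.
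\label{eq:WA}
\end{equation}
The upper curve bounds the collisional losses, since the mean density and mean square density are at most $n/8P$ and $n^2/27P$, with $P=P(9/2,7)$. In s$^{-1}$,
\begin{align}
\Gamma_L&\le0.50\,e^{4x/9}+\Gamma',\nonumber\\
H&\le1.523\times0.50\,e^{4x/9}+3.933\,\Gamma',\\
\Gamma'&=0.02+0.0173\,e^{0.387x}+0.0045\,e^{0.774x}.\nonumber
\end{align}

At $x=0$, 3 and 6 the right side of Eq.~(\ref{eq:alpha}), rounded up, is 0.273, 0.278 and 0.300. Our bounds on $\Gamma_L/W$ and $H/W$ are sums of exponentials with positive coefficients, so the resulting bounds on $\xi$ and $\alpha$ are convex in $x$. These three points therefore establish that the prescribed curve is allowed. Likewise $H/W\le0.086$ throughout. The integral of Eq.~(\ref{eq:WA}) is 110.2~ms, and Eq.~(\ref{eq:time}) gives a duration below 106~ms. The radio frequency sweeps from 181 to 48~MHz, leaving $4.91\times10^7$ atoms at 327~$\mu$K.

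As a check, we apply the same formulas to the 45~G/cm stage of Ref.~\cite{Bouton2015}, which starts from $6.1\times10^8$ atoms at 230~$\mu$K. The mean energy of the measured final cloud (70~$\mu$K) corresponds to $x=4.75$. With $\kappa=0.65$ for this thinner cloud, the bound on $\alpha$ is 0.36, 0.37 and 0.46 at the start, middle and end. Simpson's rule then gives about $8.5\times10^7$ atoms after 4.3~s. The experiment, whose ramp was not at constant $\eta$, kept $6.0\times10^7$ atoms after 3.25~s. The two agree at the level of 30 to 40\%.

\emph{Transfer to the optical trap and approach to the transition.} We model the ODT as a parabola that ends at an absorbing surface. Its mean frequency is $\omega$, with radial frequency $2\omega$ and axial frequency $\omega/4$. The area of the escape surface is then $A\simeq4\pi^2\eta k_BT/m\omega^2$. We choose a wavelength of 1100~nm, where the light shift is about 17 times larger than at 1557~nm. The linewidth is $3.9\times10^{-7}$ times the detuning. Each scattered photon deposits twice the recoil energy $E_r$, which adds at most $3.9\times10^{-7}\eta\,(2E_r/\hbar)=0.20\,\eta$~s$^{-1}$ to $H$.

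The ODT is ramped up beside the field zero, as in Ref.~\cite{Bouton2015}, and the gradient is replaced by a bias field. We allot 5~ms, which is about four axial periods and many collision times. We do not derive the dynamics of this step. We allow it to lose 10\% of the atoms and to raise the entropy per atom, $\bar\epsilon+1-\ln z$ in units of $k_B$, by 0.35. For comparison, losses at the preceding rates would remove about 4\% of the atoms and add about 0.14, and refilling the truncated tail adds 0.09. The entropy thus goes from 10.37 to 10.72. After a cut at $\eta=7$ we have $N=4.28\times10^7$ and $z=1.2\times10^{-3}$.

For $d=3$ and $\eta=7$ the Boltzmann values are $\bar\epsilon_0=2.839$, $y=4.161$ and $q=0.0537$. The tangent at $\theta=0.2$, where $I=7.01$, gives $1/I\le0.085+0.292\,\theta$. We adjust $\omega$ so as to control $\tilde n=n/(2.5\times10^{13}~\mathrm{cm^{-3}})$. We keep $\tilde n=1$ up to $z=0.75$, lower it to $1/2$ by $z=0.9$, and keep it there. Then $T=6.51\,(\tilde n/z)^{2/3}$~$\mu$K and $\theta=(2/7\pi)\,\sigma N^{1/3}(nG/z)^{2/3}$. The opacity stays above 0.12, so $\kappa\ge0.99$. The cooling rate obeys
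\begin{align}
\frac1W\le z^{1/3}\Big[&14.17\,\tilde n^{-4/3}\big(1+0.01364\,(\tilde n/z)^{2/3}\big)\nonumber\\
&+5.37\,(G/z\tilde n)^{2/3}(N/10^6)^{1/3}\Big]~\mathrm{ms}.
\label{eq:WB}
\end{align}

Bose statistics now matters for the losses. The local density is at most $g_{3/2}(ze^{-U/k_BT})/\lambda^3$, where $g_p(z)=\sum_k z^k/k^p$. We integrate its square and cube term by term, using $i+k\ge2(ik)^{1/2}$, $i+k+l\ge3(ikl)^{1/3}$ and $g_{9/4}\le g_2$. This gives
\begin{equation}
\Gamma_L\le0.02~\mathrm s^{-1}+\frac{L_2n\,g_2(z)^2}{2^{3/2}zG}+\frac{L_3n^2g_2(z)^3}{3^{3/2}z^2G},
\label{eq:LB}
\end{equation}
and $H\le2.839\,\Gamma_L+1.4$~s$^{-1}$.

To relate $z$ to $x$ we use $\Phi(z)=G\,(\bar\epsilon_0/\bar\epsilon)^3$, which is proportional to $Ne^{x}$. An interval with constant $\alpha$ therefore has $\Delta x=\Delta\ln\Phi/(1-\alpha)$. On each interval of Table~\ref{tab:odt}, Eqs.~(\ref{eq:WB}) and (\ref{eq:LB}) are bounded by taking the final $z$ and the initial $N$. On the interval where $\tilde n$ changes, the bounds are convex in $\ln\tilde n$, so we take the worse of the two ends.

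The gas reaches the transition within 164~ms, with $5.07\times10^6$ atoms at $T=4.10$~$\mu$K and $\omega=2\pi\times524$~Hz.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$z$ & $\Phi$ & $1/W$ & $\Gamma_L$ & $\alpha$ & $N/10^6$ & $\Delta t$\\
 & & [ms] & [s$^{-1}$] & & & [ms]\\
\hline
0.0012 & 0.001165 & & & & 42.8 & \\
0.01 & 0.00973 & 7.92 & 1.11 & 0.206 & 24.7 & 20.8\\
0.03 & 0.0294 & 9.80 & 1.12 & 0.209 & 18.4 & 13.6\\
0.1 & 0.1002 & 13.5 & 1.16 & 0.216 & 13.1 & 21.3\\
0.25 & 0.2638 & 17.2 & 1.28 & 0.225 & 9.92 & 22.3\\
0.5 & 0.5829 & 20.9 & 1.55 & 0.244 & 7.68 & 23.6\\
0.75 & 0.9918 & 23.3 & 2.02 & 0.274 & 6.29 & 19.4\\
0.9 & 1.3146 & 24.3 & 2.58 & 0.309 & 5.54 & 24.3\\
 & & (51.3) & (0.78) & & & \\
1 & 1.5984 & 52.8 & 1.07 & 0.310 & 5.07 & 18.5\\
\end{tabular}
\end{ruledtabular}
\caption{Evaporation in the ODT at $\eta=7$. Each line refers to the interval ending at the given $z$. The values of $\alpha$ and $\Delta t$ come from Eqs.~(\ref{eq:alpha}) and (\ref{eq:time}). Entries in parentheses are for $\tilde n=1/2$.}
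\label{tab:odt}
\end{table}

\emph{Growth of the condensate.} Three-body loss becomes severe once a condensate forms, so we speed up the evaporation by cutting to $\eta=5$, and we hold $\omega$ fixed. By Eq.~(\ref{eq:thermo}) the saturated thermal cloud then contains $M=4.66\times10^6\,u$ atoms, where $T=4.10\,u^{1/3}$~$\mu$K and $u$ starts at 1. Its energy is $2.275\,Mk_BT$, which varies as $M^{4/3}$.

Equation~(\ref{eq:flux}) applies with $N=M+N_0$, $y=5-2.275\,M/N$ and $\theta=0.0366\,(N/10^6)\,u^{-1/3}$. The number of atoms evaporated per second is $J=17.5\,u^{2/3}I_0N$~s$^{-1}$. Let $J_s\ge0$ be the spilled flux and $\mathcal L$ the flux of unwanted losses. With $\beta=\frac43\times2.275=3.033$ and the photon heating rate $h=1.0$~s$^{-1}$,
\begin{align}
-\beta\dot M&=(5+\kappa)J+5J_s-hN,\nonumber\\
-\dot N&=J+J_s+\mathcal L .
\end{align}
Whatever the value of $J_s$, it follows that
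\begin{align}
-\frac{dN_0}{dM}&\ge\min\left\{1-\frac\beta5,\;1-\frac{\beta(J+\mathcal L)}{(5+\kappa)J-hN}\right\},\label{eq:yield}\\
-\frac{dt}{dM}&\le\frac{\beta}{(5+\kappa)J-hN}.\label{eq:timeC}
\end{align}

For the losses we add a Thomas-Fermi condensate density $n_c$ \cite{Dalfovo1999} to the ideal thermal density $n_T$. The local loss rate, including bunching factors \cite{Soding1999}, is
\begin{align}
&\tfrac12L_2\,(n_c^2+4n_cn_T+2n_T^2)\nonumber\\
&\quad+\tfrac16L_3\,(n_c^3+9n_c^2n_T+18n_cn_T^2+6n_T^3).
\end{align}
With $\nu=N_0/10^6$, the chemical potential is $\mu_c=k_B\times0.964\,\nu^{2/5}$~$\mu$K and the peak density is $n_p=8.42\times10^{13}\nu^{2/5}$~cm$^{-3}$. The condensate has $\langle n_c\rangle=4n_p/7$ and $\langle n_c^2\rangle=8n_p^2/21$.

Inside the condensate, the expansion of $g_{3/2}$ gives $n_T\lambda^3\le2.613-3.544\,\tau+1.461\,\tau^2$, where $\tau^2=U/k_BT$. Averaged with the weight $n_c^2$, this bound becomes
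\begin{equation}
\bar g=2.613-1.938\,(\mu_c/k_BT)^{1/2}+0.487\,\mu_c/k_BT .
\end{equation}
Its mean and root mean square with the weight $n_c$ are smaller than $\bar g$ in our range, $\mu_c<0.5\,k_BT$. Treating the purely thermal terms as in Eq.~(\ref{eq:LB}), we obtain, in s$^{-1}$,
\begin{align}
\mathcal L\le{}&N_0\big[2.93\,\nu^{4/5}+0.73\,\nu^{2/5}+3.05\,\bar g^2u\nonumber\\
&\qquad+(5.87\,\nu^{2/5}+0.75)\,\bar g\sqrt u\,\big]\nonumber\\
&+M\,(0.81\,u+0.34\sqrt u\,)+0.02\,N .
\end{align}

We integrate Eqs.~(\ref{eq:yield}) and (\ref{eq:timeC}) numerically in the five steps of Table~\ref{tab:bec}. The yield and the speed both fall from one step to the next, and we evaluate each step at its less favorable end. After 55~ms the condensate holds $1.10\times10^6$ atoms. The depth is then lowered towards $\mu_c$, which spills the thermal cloud. We allow 5~ms, or five radial periods, for those atoms to leave. At the final loss rate this costs $6\times10^4$ atoms and leaves $N_0=1.04\times10^6$.

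\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$u$ & $\nu$ & $y$ & $\theta$ & $\kappa$ & $J$ & $\mathcal L$ & Yield & $\Delta t$\\
\hline
0.8 & 0.359 & 2.93 & 0.161 & 0.84 & 62.2 & 10.2 & 0.385 & 7.9\\
0.6 & 0.671 & 3.17 & 0.151 & 0.88 & 48.8 & 13.2 & 0.335 & 10.0\\
0.4 & 0.923 & 3.48 & 0.138 & 0.92 & 34.2 & 13.8 & 0.270 & 14.2\\
0.3 & 1.028 & 3.69 & 0.133 & 0.94 & 26.6 & 13.1 & 0.225 & 9.1\\
0.2 & 1.102 & 3.96 & 0.127 & 0.98 & 18.6 & 11.6 & 0.160 & 13.0\\
\end{tabular}
\end{ruledtabular}
\caption{Condensate growth at $\eta=5$, starting from $u=1$ and $\nu=0$. The fluxes $J$ and $\mathcal L$ are in units of $10^6$~s$^{-1}$, and $\Delta t$ is in ms. The yield is the right side of Eq.~(\ref{eq:yield}), rounded down.}
\label{tab:bec}
\end{table}

\emph{Requirements and limits.} The cycle needs stronger hardware than that of Refs.~\cite{Bouton2015,Abbas2021}. The coils must sustain 1000~G/cm for about 0.1~s and respond within 2~ms. An atom crossing the radio-frequency resonance at speed $v$ stays trapped with the Landau-Zener probability $\exp(-\pi\mu B_{\rm rf}^2/4\hbar B'v)$. An amplitude $B_{\rm rf}=0.2$~G makes this 3\% at 1.5~m/s. The ODT starts with a depth of 4~mK. A Gaussian beam of the same depth and radial curvature has a waist of 130~$\mu$m and a power of 45~W. The waist must shrink to about 50~$\mu$m during the ramp, which calls for a zoom lens or a painted potential \cite{Kinoshita2005,Roy2016}. The wavelength must avoid photoassociation lines.

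The assumption about the half-loaded MOT can be dropped at the cost of some time. Starting from the full cloud measured in Ref.~\cite{Bouton2015}, Eq.~(\ref{eq:compress}) gives 1416~$\mu$K. Evaporating over $\Delta x=\ln2$ takes less than 35~ms and brings the temperature below 1240~$\mu$K with far more than $2.8\times10^8$ atoms. The rest of the cycle is unchanged, and the total is 1.44~s. Like the 6~s of Ref.~\cite{Bouton2015}, our durations exclude detection.

The other assumptions remain. We have taken the gas to be in quasi-equilibrium with uniformly filled energy shells, and the traps to have perfectly absorbing edges. We have ignored the mean field acting on thermal atoms, although $\mu_c/k_BT$ reaches 0.42. The transfer rests on an allowance. Our inequalities bound the solution of the model, and do not bound the difference between the model and an experiment. The comparison made above suggests that this difference is some tens of percent per stage, which is much larger than our 4\% margin on $N_0$.

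In conclusion, a kinetic model with finite collisional opacity predicts a He$^*$ condensate of $10^6$ atoms in 0.90~s. This is 3.7 times faster than the present record \cite{Abbas2021}, and more than six times faster than Ref.~\cite{Bouton2015} with twice as many atoms. The gain has three sources: (i) a scale-invariant ramp compresses the cloud in 30~ms with about 1\% of heating; (ii) at 1000~G/cm evaporation outruns Majorana loss, so no optical plug is needed; (iii) a deep optical trap receives the whole cloud and cools it at a density chosen to limit three-body loss. If an experiment confirms these figures, a correlation measurement of $10^5$ runs would need about one day of preparation time instead of nearly four.

\end{document}
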